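\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand*{\pv}[1]{\mathbf{#1}}
\newcommand*{\V}{\pv{V}}
\newcommand*{\Hv}{\pv{H}}
\newcommand*{\DHv}{\pv{DH}}
\newcommand*{\DOH}{\pv{DO}(\Hv)}
\newcommand*{\DSH}{\pv{DS}(\Hv)}
\newcommand*{\prof}[1]{\widehat{#1^*}}
\DeclareMathOperator{\al}{alph}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\pot}{pot}

\title{The Word Problem for $(\omega-1)$-Terms and Tameness of $\pv{DG}$, $\pv{DO}$ and $\pv{DS}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

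\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Let $\Hv$ be any variety of finite groups. We describe equality of pseudowords over the varieties $\DHv$, $\DOH$ and $\DSH$ of finite monoids with subgroups in $\Hv$ whose regular $\mathcal D$-classes are, respectively, groups, orthodox semigroups and semigroups. Each of them has a decidable word problem for $(\omega-1)$-terms if and only if $\Hv$ does, and each is $\kappa$-reducible if $\Hv$ is. In particular, $\pv{DG}$, $\pv{DO}$ and $\pv{DS}$ are $\kappa$-tame. Moreover, $\pv{DA}$ and $\pv{DAb}$ are completely $\kappa$-tame.
\\\textit{Keywords.} Profinite semigroup, word problem for $(\omega-1)$-terms, tameness
\\\textit{MSC.} 20M07, 20M35, 68Q45
\end{abstract}

\section{Introduction}

Eilenberg's correspondence \cite{Eil} turns questions about natural classes of regular languages into questions about \emph{varieties of finite monoids} (or \emph{pseudovarieties}). By Reiterman's theorem \cite{Rei}, such a variety is determined by the equations between \emph{pseudowords} that it satisfies. An algorithm can handle only countably many pseudowords. The usual choice is the set of \emph{$(\omega-1)$-terms} (or \emph{$\kappa$-terms}), which are built from letters by products and $(\omega-1)$-powers. The \emph{word problem} of a variety asks whether it satisfies a given equation between two such terms.

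The word problem is one half of \emph{tameness}, a notion due to Almeida and Steinberg \cite{AS}. The other half is \emph{reducibility}: if a system of equations associated with a finite graph has a solution in pseudowords under regular constraints, then it has one in terms. Asking this for all finite systems gives \emph{complete} reducibility and tameness. For a tame variety, one can compute pointlike sets and, hence, decide whether two regular languages can be separated by a language that the variety recognizes \cite{AS,Alm99}.

Many of the varieties for which these questions have been studied lie inside $\pv{DS}$, the variety of monoids whose regular $\mathcal D$-classes are semigroups. The word problem has been solved for $\pv J$ \cite{Alm94}, $\pv R$ \cite{AZ} and $\pv{DA}$ \cite{Mou}, and for completely regular monoids \cite{AT}. For the varieties $\pv{DRH}$, whose regular $\mathcal R$-classes are groups from $\Hv$, it reduces to that of $\Hv$ \cite{Bor}. Complete reducibility is known for $\pv R$ \cite{ACZ07} and passes from $\Hv$ to $\pv{DRH}$ \cite{AB}. Almeida, Costa and Zeitoun \cite{ACZ17} proved that $\pv{DA}$ and $\pv{DO}$ are reducible for pointlike sets and left the complete tameness of $\pv{DA}$ open. Most recently, Almeida, Kufleitner and W\"achter \cite{AKW} found a normal form for pseudowords over $\pv{DAb}$, where the regular $\mathcal D$-classes are Abelian groups, and used it to solve the word problem. The survey \cite{Alm25} reports that they have announced the complete tameness of $\pv{DAb}$; we know of no published proof.

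In this paper, we drop the commutativity of the groups in \cite{AKW}, and then also the requirement that regular $\mathcal D$-classes be groups. Let $\Hv$ be an arbitrary variety of finite groups. We obtain a normal form over $\DHv$ (Corollary~\ref{cor:nf}) and a recursive criterion for equality over $\DOH$ and $\DSH$ (Theorem~\ref{thm:criterion}). It follows that the word problem of each of the three varieties is decidable exactly when that of $\Hv$ is (Theorem~\ref{thm:wp}). For $\pv{DG}$, polynomial time suffices. We then show that reducibility passes from $\Hv$ to all three varieties, and complete reducibility to $\DHv$ and $\DOH$ (Theorem~\ref{thm:red}). Thus $\pv{DG}$, $\pv{DO}$ and $\pv{DS}$ are tame, and $\pv{DA}$ and $\pv{DAb}$ are completely tame (Corollary~\ref{cor:tame}). We do not settle whether complete reducibility passes to $\DSH$ for non-trivial $\Hv$.

Several ideas come from earlier work. For $\DHv$, we start from Almeida's factorization of pseudowords \cite[Chapter~8]{Alm94} and use the marker letters behind the rankers of \cite{AKW}. Related structure results concern monoids in $\DHv$ with commuting idempotents \cite{AW} and the locality of $\pv{DG}$ \cite{Kad}. For $\DOH$, a criterion by central factorizations is due to Almeida \cite{Alm96}, and our pumping argument extends the one in \cite{ACZ17}. For $\DSH$, the model is the characteristic sequence of Ka\v{d}ourek and Pol\'ak \cite{KP}, used for completely regular semigroups in \cite{AT}. We replace its overlapping factors by disjoint ones, cutting a word whenever the least recently used letter is read. The list we maintain for this is the latest appearance record of automata theory \cite{GH}. The cuts soon become independent of the context, which makes an induction on the alphabet possible even for systems of equations.

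\section{Preliminaries}

\paragraph*{Words and Pseudowords.}
We refer to \cite{Alm94} for background. Alphabets are finite, and $\prof\Sigma$ is the free profinite monoid over $\Sigma$. A map from $\Sigma^*$ to a finite set is \emph{regular} if its fibres are regular languages. Such a map has a unique continuous extension to $\prof\Sigma$, denoted by the same symbol. This defines the alphabet $\al\alpha$ of a pseudoword, as well as its finite prefixes, suffixes, factors and (scattered) subwords. Factorizations of words carry over to pseudowords by passing to convergent subsequences. For instance, $a\in\al\alpha$ gives $\alpha=uav$ with $a\notin\al u$. A homomorphism \emph{records alphabets} if words with the same image have the same alphabet.

A \emph{term} is an $(\omega-1)$-term, possibly empty. If $\gamma$ is a term, then so is $\gamma^{\omega+c}$ for every $c\in\mathbb Z$.

\paragraph*{Varieties.}
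We write $\alpha=_\V\beta$ if the variety $\V$ satisfies $\alpha=\beta$. With $e=(xy)^\omega$ and $f=(yx)^\omega$, the varieties $\pv{DG}$, $\pv{DO}$ and $\pv{DS}$ are defined by $e=f$, by $efe=e$ and by $(efe)^\omega=e$, respectively. Throughout, $\Hv$ is a variety of finite groups, and $\DHv\subseteq\DOH\subseteq\DSH$ consist of those monoids in $\pv{DG}$, $\pv{DO}$ and $\pv{DS}$ whose subgroups lie in $\Hv$. The varieties of all, of Abelian and of trivial groups are $\pv G$, $\pv{Ab}$ and $\pv I$. We have $\pv{DI}=\pv J$ and $\pv{DO}(\pv I)=\pv{DS}(\pv I)=\pv{DA}$. The following is standard \cite[Section~8.1]{Alm94}.

\begin{fact}\label{fct:ideal}
Let $\psi\colon C^*\to N\in\pv{DS}$ be onto, let $K$ be the minimal ideal of $N$ and let $e\in K$ be idempotent.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every product of $|N|$ pseudowords with alphabet $C$ is mapped into $K$. The semigroup $K$ is completely simple and $eNe$ is a group.
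\item If $N\in\pv{DO}$, then $K$ is the direct product of a rectangular band and a group. Hence $s\mapsto ese$ is a homomorphism $N\to eNe$, and an element of $K$ is determined by its image, its $\mathcal R$-class and its $\mathcal L$-class.
\item If $N\in\pv{DG}$, then $K=eNe$.
\end{enumerate}
\end{fact}

\paragraph*{Saturated Pseudowords.}
A non-empty pseudoword $\alpha$ is \emph{saturated} if, for every $n\ge1$, it is a product of $n$ pseudowords with alphabet $\al\alpha$. Its finite subwords are then all the words over $\al\alpha$. Non-empty idempotents and non-empty $(\omega-1)$-powers are saturated. Multiplying $\alpha$ by a pseudoword over $\al\alpha$ keeps it saturated.

Every pseudoword is a finite product of letters and saturated pseudowords (compare \cite[Theorem~8.1.11]{Alm94}). Indeed, keep removing a prefix $ua$ with the full alphabet and $a\notin\al u$. If this never stops, the pseudoword is saturated. Otherwise, induction on the alphabet applies to the factors $u$ and to what is left.

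\paragraph*{Moves.}
To show that a quantity is invariant over one of our varieties, we check it on the following pairs. Here $e$ is an idempotent pseudoword and $D=\al e$.
\begin{itemize}[noitemsep]
\item A \emph{$\DHv$-move} is a pair $(\gamma,\gamma')$ of saturated pseudowords with the same alphabet and $\gamma=_\Hv\gamma'$.
\item A \emph{$\DOH$-move} is a pair $(ese,es'e)$ with $s,s'\in\prof D$ and $s=_\Hv s'$.
\item A \emph{$\DSH$-move} is a pair $(u(s_1,\dots,s_r),v(s_1,\dots,s_r))$, where $\Hv$ satisfies $u=v$ and both sides are evaluated in the profinite monoid $e\prof De$ with neutral element $e$.
\end{itemize}
By Fact~\ref{fct:ideal}, every $\V$-move is an equation of $\V$. For $e\ne\varepsilon$, a $\DSH$-move is also a move of the other two kinds.

\begin{lemma}\label{lem:moves}
Let $\V\in\{\DHv,\DOH,\DSH\}$ and let $f$ be a regular map on $\Sigma^*$. Suppose that $f(p\gamma q)=f(p\gamma'q)$ for all pseudowords $p,q$ and all $\V$-moves $(\gamma,\gamma')$. Then $\alpha=_\V\beta$ implies $f(\alpha)=f(\beta)$.
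\end{lemma}
\begin{proof}
Identify words $u,v$ if $f(puq)=f(pvq)$ for all words $p,q$. The quotient $M$ is a finite monoid through which $f$ factors, and the two sides of a $\V$-move have the same image in $M$. It suffices to show $M\in\V$.

Every non-trivial instance of the defining equation of $\pv{DG}$, $\pv{DO}$ or $\pv{DS}$ is a move of the corresponding kind, so $M$ satisfies that equation. Next, let $t_1,\dots,t_r$ be words representing elements of a subgroup of $M$. Put $e=(t_1\cdots t_r)^\omega$ and $s_i=et_ie$. The $s_i$ represent the same elements and $e$ represents the neutral element of the subgroup. The $\DSH$-moves show that the subgroup satisfies every equation of $\Hv$, so it lies in $\Hv$ by Reiterman's theorem.
\end{proof}

\paragraph*{Windows.}
For a word $y$ over an alphabet $\Lambda$, let $\Phi_k(y)\in(\Lambda^{k+1})^*$ be the sequence of its factors of length $k+1$. This map extends continuously to pseudowords \cite[Lemma~10.6.11]{Alm94}. We have $\Phi_k(yz)=\Phi_k(y)\Phi_k(sz)$, where $s$ is the suffix of length $k$ of $y$. (A word shorter than $k$ counts as its own prefix and suffix of length $k$.)

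We write $y\approx_\Hv y'$ if, for every $k\geq1$, the pseudowords $y$ and $y'$ have the same prefix and the same suffix of length $k$, and $\Phi_k(y)=_\Hv\Phi_k(y')$. If $y$ is a finite word, this means $y=y'$. For non-trivial $\Hv$ and non-empty pseudowords, $\approx_\Hv$ is equality over the semidirect product $\Hv*\pv D$, where $\pv D$ is the variety of definite semigroups \cite[Theorem~10.6.12]{Alm94}.

\section{A Normal Form for Pseudowords over $\DHv$}

\begin{definition}
A factorization $\alpha=\alpha_1\cdots\alpha_n$ is \emph{reduced} if every \emph{block} $\alpha_i$ is a letter or saturated, and no neighbour of a saturated block $\alpha_i$ has its alphabet contained in $\al\alpha_i$. Its \emph{shape} is the sequence of the alphabets $A_i=\al\alpha_i$, together with the information which blocks are letters. We put $B_i=A_i\cap A_{i+1}$ if $1\le i<n$ and both $\alpha_i$ and $\alpha_{i+1}$ are saturated. For all other $0\le i\le n$, we put $B_i=\emptyset$.
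\end{definition}

A product of letters and saturated pseudowords becomes reduced if we let saturated factors absorb their neighbours as long as possible. Over $\pv J$, a saturated block equals $(a_1\cdots a_k)^\omega$, where the $a_j$ list its alphabet. Hence, by the normal form for $\pv J$ \cite[Section~8.2]{Alm94}, reduced factorizations of $\pv J$-equal pseudowords have the same shape.

\begin{proposition}\label{prop:DH}
Let $\alpha=\alpha_1\cdots\alpha_n$ and $\beta=\beta_1\cdots\beta_m$ be reduced factorizations. Then $\alpha=_{\DHv}\beta$ if and only if they have the same shape and, for each $1\le i\le n$, there is $\gamma_i\in\prof{B_i}$ with
\[
\alpha_1\cdots\alpha_i\,\gamma_i=_\Hv\beta_1\cdots\beta_i .
\]
\end{proposition}
\begin{proof}
Assume the condition and let $\gamma_0=\varepsilon$. Cancellation gives $\alpha_i\gamma_i=_\Hv\gamma_{i-1}\beta_i$. For a letter block, the two sides are the same letter. For a saturated block, they form a $\DHv$-move. Since $\gamma_n=\varepsilon$, we obtain over $\DHv$
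\[
\alpha=\alpha_1\cdots\alpha_n\gamma_n=\alpha_1\cdots\alpha_{n-1}\gamma_{n-1}\beta_n=\dots=\gamma_0\beta_1\cdots\beta_n=\beta .
\]

Conversely, let $\alpha=_{\DHv}\beta$. The shapes agree because $\pv J\subseteq\DHv$, and the case $i=n$ holds because $\Hv\subseteq\DHv$. Fix $i<n$ and a homomorphism $g\colon\Sigma^*\to G\in\Hv$, and let $U$ be the subgroup $g(B_i^*)$. By compactness, it suffices to prove $g(\alpha_1\cdots\alpha_i)U=g(\beta_1\cdots\beta_i)U$. We construct a regular map that reads off this coset.

Let $L_j=A_j^*$ if block $j$ is saturated and $L_j=A_j\cup\{\varepsilon\}$ otherwise. Put $L=L_1\cdots L_i$ and $L'=L_{i+1}\cdots L_n$. The languages $L$, $L'$ and $LL'$ are closed under subwords. By Higman's lemma, each is defined by finitely many forbidden subwords. So a pseudoword lies in the closure of one of them exactly if all its finite subwords belong to it.

Choose $c_j,d_j\in A_j$ such that $c_j\notin A_{j-1}$ if block $j-1$ is saturated and $d_j\notin A_{j+1}$ if block $j+1$ is saturated. If $c_1c_2\cdots$ is factorized along $L_1L_2\cdots$, then $c_{j-1}$ and $c_j$ cannot both lie in the factor from $L_{j-1}$. By induction, $c_j$ lies in a factor of index at least $j$. With the symmetric argument, we get for every letter $a$:
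\begin{equation}\label{eq:markers}
\begin{aligned}
c_1\cdots c_i\,a\in L&\implies\text{block $i$ is saturated and }a\in A_i,\\
a\,d_{i+1}\cdots d_n\in L'&\implies\text{block $i+1$ is saturated and }a\in A_{i+1}.
\end{aligned}
\end{equation}
In particular, $c_1\cdots c_{i+1}\notin L$ and $d_i\cdots d_n\notin L'$.

Let $W$ be the set of words in $LL'$ that have the same subwords of length at most $n+1$ as $\alpha$. Consider $w=pq\in W$ with $p\in L$ and $q\in L'$. The word $w$ contains the subword $c_1\cdots c_id_i\cdots d_n$, where $c_i$ and $d_i$ are merged into one letter if block $i$ is a letter. As $d_i\cdots d_n\notin L'$, the prefix $p$ contains $c_1\cdots c_i$. Symmetrically, $q$ contains $d_{i+1}\cdots d_n$. By \eqref{eq:markers}, the boundaries of any two such factorizations of $w$ therefore enclose only letters from $B_i$. Thus $f(w)=g(p)U$ is well defined on $W$. Put $f(w)=\bot$ outside $W$. The map $f$ is regular, and the formula $f(pq)=g(p)U$ extends to $p\in\overline L$ and $q\in\overline{L'}$ with $pq\in\overline W$. In particular, $f(\alpha)$ and $f(\beta)$ are the two cosets we want to compare.

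It remains to check the hypothesis of Lemma~\ref{lem:moves}. For a $\DHv$-move $(\gamma,\gamma')$, the pseudowords $p\gamma q$ and $p\gamma'q$ have the same finite subwords. So both or neither lie in $\overline W$; assume that both do. Approximating $p$, $\gamma$ and $q$ by words, we find a factorization of $p\gamma q$ in $\overline L\cdot\overline{L'}$ whose boundary splits $p$, $\gamma$ or $q$. Suppose it splits $\gamma=\gamma_1\gamma_2$. One of $\gamma_1,\gamma_2$ has every word over $\al\gamma$ as a subword, since otherwise $\gamma$ would not. If $\gamma_1$ does, then $p\gamma\in\overline L$ and $q\in\overline{L'}$. If $\gamma_2$ does, then $p\in\overline L$ and $\gamma q\in\overline{L'}$. Hence we may assume that the boundary is not inside $\gamma$. Replacing $\gamma$ by $\gamma'$ now changes neither the finite subwords of the two parts nor their images under $g$. So $f(p\gamma q)=f(p\gamma'q)$.
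\end{proof}

Let $F(A)$ be the free pro-$\Hv$ group over $A\subseteq\Sigma$, and let $\pi_B$ erase all letters outside $B$. Every element of $F(A)$, for $A\neq\emptyset$, is the value of a saturated pseudoword with alphabet $A$.

\begin{corollary}\label{cor:nf}
Over $\DHv$, every pseudoword equals one with a reduced factorization in which the value $g_i\in F(A_i)$ of each saturated block satisfies $\pi_{B_{i-1}}(g_i)=1$. The shape and the $g_i$ are unique and determine the pseudoword over $\DHv$.
\end{corollary}
\begin{proof}
For $i=n,\dots,2$ with $B_{i-1}\neq\emptyset$, put $h=\pi_{B_{i-1}}(g_i)$ and replace $(g_{i-1},g_i)$ by $(g_{i-1}h,h^{-1}g_i)$. Proposition~\ref{prop:DH} permits this, and it also gives the last assertion. For two equivalent normal forms, it gives $g_i\gamma_i=\gamma_{i-1}g_i'$ with $\gamma_n=1$. If $\gamma_i=1$, applying $\pi_{B_{i-1}}$ yields $\gamma_{i-1}=1$. So all $\gamma_i$ are trivial.
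\end{proof}

For $\Hv=\pv{Ab}$, this is the normal form of \cite{AKW}.

\section{A Criterion for $\DOH$ and $\DSH$}

\subsection{Cuts and Atoms}

Fix a non-empty alphabet $C$. A \emph{state} is a list containing each letter of $C$ once. Reading a letter moves it to the front, and $\sigma\cdot w$ is the state reached from $\sigma$ by reading $w$. A position of $w$ is a \emph{cut} if its letter is last in the list at the moment it is read. The cuts give a factorization
\[
w=u_1a_1\cdots u_ma_m\,r\qquad\text{with }a_i\notin\al u_i .
\]
We call the $u_ia_i$ the \emph{atoms} and $r=\rem_\sigma(w)$ the \emph{remainder}. The remainder avoids the last letter of $\sigma\cdot w$.

\begin{fact}\label{fct:cuts}
Let $z$ be a factor of $w$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Any $|C|$ consecutive atoms together contain every letter of $C$.
\item After $z$ has been read, the letters of $z$ are at the front, in an order depending only on $z$. The others follow in their previous order. If $\al z\ne C$, no cut occurs as long as only letters of $z$ follow.
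\item Let $z'$ be the shortest prefix of $z$ with alphabet $C$, or $z'=z$ if there is none. Every cut in $z'$ is the first occurrence of its letter in $z$. If $\al z=C$, then $z'$ ends with a cut.
\end{enumerate}
\end{fact}
\begin{proof}
While $a$ is not read, the number of letters behind $a$ never grows and it drops at each cut. This gives (a). Part (b) is immediate. For (c), note that a letter which has been read is last again only after all other letters have been read, and that a letter is last once all the others have been read after its latest occurrence (or since the start, if it has not occurred).
\end{proof}

For a homomorphism $\chi$ from $C^*$ to a finite monoid, let
\[
\partial^\chi_\sigma(w)=(\chi(u_1),a_1)\cdots(\chi(u_m),a_m).
\]
This is a word over the finite alphabet $\Lambda_\chi$ of all pairs $(\chi(u),a)$ with $a\notin\al u$. Preimages of regular languages under $\partial_\sigma^\chi$ and $\rem_\sigma$ are regular, so both maps extend continuously to pseudowords. A pseudoword is either a finite product of atoms and its remainder, or we can split off atoms from both ends of the part before the remainder indefinitely. Fact~\ref{fct:cuts} carries over by continuity. If $\tau=\sigma\cdot\alpha$ and $r=\rem_\sigma(\alpha)$, then reading $r$ from $\tau$ produces no cut and leads back to $\tau$. Hence
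\begin{equation}\label{eq:concat}
\partial^\chi_\sigma(\alpha\beta)=\partial^\chi_\sigma(\alpha)\,\partial^\chi_\tau(r\beta)
\qquad\text{and}\qquad
\rem_\sigma(\alpha\beta)=\rem_\tau(r\beta).
\end{equation}

\subsection{The Atoms Determine a Pseudoword}

Let $t\colon\prof\Lambda\to\prof C$ be a continuous homomorphism. We call $y\in\prof\Lambda$ \emph{dense} for $t$ if $\al t(z)=C$ for every factor $z$ of $y$ of length $|C|$. The dense pseudowords form the closure of a regular language.

\begin{lemma}\label{lem:dense}
If $y$ and $y'$ are dense for $t$ and $y\approx_\Hv y'$, then $t(y)=_{\DSH}t(y')$.
\end{lemma}
\begin{proof}
We may assume that $y$ and $y'$ are infinite. Let $\psi\colon C^*\to N\in\DSH$ be onto, let $e$ be an idempotent of the minimal ideal $K$, and put $h=\psi t$ and $k=|C||N|$. For a dense word $z$ of length $k$, we have $h(z)\in K$ by Fact~\ref{fct:ideal}. So there is $\ell(z)\in N$ with $h(z)=\ell(z)\,e\,h(z)$. For a dense word $bz$ with $b\in\Lambda$ and $|z|=k$, put $g(bz)=e\,h(b)\,\ell(z)\,e$. Then $e\,h(bz)=g(bz)\,e\,h(z)$. Sending the other words of length $k+1$ to $e$, we get a homomorphism $g$ from $(\Lambda^{k+1})^*$ to the group $eNe\in\Hv$.

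Let $w$ be a dense word with prefix $p$ and suffix $s$, both of length $k$. Sliding a window through $w$ gives
\[
h(w)=\ell(p)\;g(\Phi_k(w))\;e\,h(s).
\]
By continuity, this holds for $y$ and $y'$, whose right-hand sides agree.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\V\in\{\DOH,\DSH\}$, let $\alpha,\beta\in\prof C$ and let $\sigma$ be a state. Then $\alpha=_\V\beta$ if and only if $\rem_\sigma(\alpha)=_\V\rem_\sigma(\beta)$ and, for every homomorphism $\chi$ from $C^*$ to a monoid in $\V$,
\begin{itemize}[noitemsep]
\item $\partial^\chi_\sigma(\alpha)\approx_\Hv\partial^\chi_\sigma(\beta)$, in the case $\V=\DSH$;
\item $\partial^\chi_\sigma(\alpha)\approx_{\pv I}\partial^\chi_\sigma(\beta)$ and $\alpha=_\Hv\beta$, in the case $\V=\DOH$.
\end{itemize}
Moreover, $\alpha=_\V\beta$ implies $\sigma\cdot\alpha=\sigma\cdot\beta$.
\end{theorem}
\begin{proof}
Assume the conditions and let $\chi$ map onto $N\in\V$. We may assume that $\chi$ records alphabets. For $(n,a)\in\Lambda_\chi$, let $t(n,a)=ua$ for some $u$ with $\chi(u)=n$. Then $y=\partial^\chi_\sigma(\alpha)$ and $y'=\partial^\chi_\sigma(\beta)$ are dense by Fact~\ref{fct:cuts}(a). We have $\chi(\alpha)=\chi(t(y))\,\chi(\rem_\sigma\alpha)$, and likewise for $\beta$. For $\DSH$, Lemma~\ref{lem:dense} gives $\chi(\alpha)=\chi(\beta)$. For $\DOH$, this is clear if $y$ is finite. Otherwise, the common prefix and suffix of length $|C||N|$ of $y$ and $y'$ show that $\chi(\alpha)$ and $\chi(\beta)$ are $\mathcal R$- and $\mathcal L$-equivalent elements of the minimal ideal. Since $\alpha=_\Hv\beta$, they are equal by Fact~\ref{fct:ideal}(b).

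For the converse, $\alpha=_\Hv\beta$ is clear. Fix $\chi$, a number $k$ and a homomorphism $g\colon(\Lambda_\chi^{k+1})^*\to G\in\Hv$, where $G$ is taken to be trivial if $\V=\DOH$. We omit $\chi$ from the notation. Let $f(w)$ consist of $\sigma\cdot w$, of $\chi(\rem_\sigma w)$, of the prefix and suffix of length $k$ of $\partial_\sigma(w)$, and of $g(\Phi_k(\partial_\sigma w))$. This is a regular map, and we apply Lemma~\ref{lem:moves}. Let $(\gamma,\gamma')$ be a $\V$-move. Both sides lie in $e\prof De$ for an idempotent $e$ with $D=\al e$, and $p\gamma q=pe\cdot\gamma\cdot q$.

Suppose $D\ne C$. By Fact~\ref{fct:cuts}(b), reading $\gamma$ or $\gamma'$ after $pe$ produces no cut and restores the state. So this factor lies inside a single atom or inside the remainder, and it affects $f$ only through $\chi(\gamma)=\chi(\gamma')$.

Suppose $D=C$. Reading $e$ leads from every state to the same state $\tau$. Since $e=ee$ contains a cut, every pseudoword ending in $e$ has the remainder $r=\rem_\tau(e)$. By \eqref{eq:concat}, the continuous map $\theta(s)=\partial_\tau(rs)$ is multiplicative on $e\prof Ce$, and
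\[
\partial_\sigma(p\gamma q)=\partial_\sigma(pe)\,\theta(e)\,\theta(\gamma)\,\partial_\tau(rq).
\]
The final state and remainder do not depend on $\gamma$. The pseudoword $\theta(e)$ is a non-empty idempotent and, hence, infinite. Every $\theta(s)$ begins and ends with it. So the prefix and suffix of $\partial_\sigma(p\gamma q)$ do not depend on $\gamma$ either. Let $z$ be the suffix of length $k$ of $\theta(e)$. The last component of $f(p\gamma q)$ depends on $\gamma$ only through $g(\Phi_k(z\theta(\gamma)))$. The map $s\mapsto g(\Phi_k(z\theta(s)))$ is a continuous homomorphism from $e\prof Ce$ to $G\in\Hv$, so it agrees on the two sides of a $\DSH$-move.
\end{proof}

\section{The Word Problem}

The \emph{word problem} of a variety $\V$ is the following.
\begin{center}
\begin{tabular}{ll}
\textbf{Input:}&a finite alphabet and two terms $\alpha$ and $\beta$ over it\\
\textbf{Question:}&does $\alpha=_\V\beta$ hold?
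\end{tabular}
\end{center}
To use Theorem~\ref{thm:criterion}, we have to decide $\approx_\Hv$ and to compute atoms. For $\Hv=\pv G$, the first task is the word problem for local groups, solved by Costa, Nogueira and Teixeira \cite{CNT1}. We give a short argument for every $\Hv$.

\begin{lemma}\label{lem:windows}
If $\Hv$ has a decidable word problem, then $\approx_\Hv$ is decidable for terms.
\end{lemma}
\begin{proof}
Let $y,y'$ be terms with at most $\ell$ occurrences of letters each. We delete powers of the empty word and may assume that both terms are infinite. Put $P=\ell!$ and $k_0=2\ell+2P$. We claim that it suffices to test the definition of $\approx_\Hv$ for $k=k_0$. This can be done, because a term for $\Phi_k(y)$ is computed recursively from the product rule and from
\[
\Phi_k(p\gamma^{\omega-1})=\Phi_k(p\gamma^k)\,\Phi_k(s\gamma)^{\omega-1-k},
\]
where $s$ is the suffix of length $k$ of $\gamma^k$.

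Replace every exponent $\omega-1$ by $n=j!-1$. The resulting words converge to $y$ as $j\to\infty$. By induction on the term, they have the form $u_0x_1^nu_1\cdots x_m^nu_m$ with $1\le|x_i|\le\ell$, $|u_0|,|u_m|\le\ell$ and $|u_i|\le2\ell$. Hence the prefix of length $\ell+P$ of $y$ determines all its finite prefixes, and the same holds for suffixes and for $y'$.

Call $i$ a \emph{defect} of a word $z$ if $z(i)\neq z(i+P)$. A finite factor of $y$ or $y'$ is a factor of some $x^nux'^n$, where $|x|$ and $|x'|$ divide $P$ and $|u|\le2\ell$. So any two of its defects are at distance less than $2\ell+P$. For a word $w$ of length $k\ge k_0$, put $a_w=w(P)$ and $b_w=w(k+1-P)$. If $awb$ is a factor of $y$ or $y'$ for letters $a$ and $b$, then $a=a_w$ or $b=b_w$. Otherwise, it would have two defects at distance $k+1-P>2\ell+P$.

Now let $g\colon(\Lambda^{k+2})^*\to G\in\Hv$ be a homomorphism. Define two maps $\Lambda^{k+1}\to G$ by
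\[
\lambda(aw)=g(awb_w)\,g(a_wwb_w)^{-1}\qquad\text{and}\qquad\rho(wb)=g(a_wwb).
\]
Then $g(awb)=\lambda(aw)\rho(wb)$ for each factor $awb$ of $y$ or $y'$. Let $g'$ be the homomorphism sending $z\in\Lambda^{k+1}$ to $\rho(z)\lambda(z)$, and let $p$ and $s$ be the prefix and suffix of length $k+1$ of $y$. Regrouping the product gives
\[
g(\Phi_{k+1}(y))=\rho(p)^{-1}\,g'(\Phi_k(y))\,\lambda(s)^{-1},
\]
first for the approximating words and then for $y$. The same holds for $y'$. So, given equal prefixes and suffixes, the equality $\Phi_k(y)=_\Hv\Phi_k(y')$ passes from $k\ge k_0$ to $k+1$. It also passes to smaller $k$, since $\Phi_k(y)$ is the prefix of length $k+1$ followed by a letter-to-letter image of $\Phi_{k+1}(y)$.
\end{proof}

\begin{lemma}\label{lem:atoms}
Given a term $\alpha$ over $C$ and a state $\sigma$, one can compute a term for $\rem_\sigma(\alpha)$, a finite set $\Lambda$ of pairs $(u,a)$ with $u$ a term over $C\setminus\{a\}$, and a term $y$ over $\Lambda$ such that, for every $\chi$, the map $(u,a)\mapsto(\chi(u),a)$ sends $y$ to $\partial^\chi_\sigma(\alpha)$.
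\end{lemma}
\begin{proof}
By recursion on $\alpha$, we compute these data and the final state for $r\alpha$, where $r$ is any term that has no cut when read from $\sigma$ and leads back to $\sigma$. Letters are immediate and products are handled by \eqref{eq:concat}. Let $\alpha=\gamma^{\omega-1}$. If $\al\gamma\ne C$, there is no cut after the first copy of $\gamma$. We process $r\gamma$ and append $\gamma^{\omega-2}$ to its remainder. If $\al\gamma=C$, we process three copies of $\gamma$ in turn and obtain terms $y_1,y_2,y_3$. After the second copy and after every later one, state and remainder are the same. So $r\gamma^n$ yields $y_1y_2y_3^{n-2}$, and $r\gamma^{\omega-1}$ yields $y_1y_2y_3^{\omega-3}$ by continuity.
\end{proof}

\begin{theorem}\label{thm:wp}
Let $\V\in\{\DHv,\DOH,\DSH\}$. The word problem of $\V$ is decidable if and only if that of $\Hv$ is. For $\V=\DHv$, it is solvable in polynomial time with an oracle for the word problem of $\Hv$.
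\end{theorem}
\begin{proof}
Let $u,v$ be terms over $\{a_1,\dots,a_r\}$ and put $e=(a_1\cdots a_r)^\omega$. Substitute $ea_ie$ for $a_i$ and multiply by $e$ on both sides. If $u=_\Hv v$, the result is a $\DSH$-move and holds in $\V$. Conversely, if it holds in $\V$, then $u=_\Hv v$ since $e=_\Hv\varepsilon$. So the word problem of $\Hv$ reduces to that of $\V$.

A term is a product of letters and $(\omega-1)$-powers, so we can compute a reduced factorization in polynomial time. By Proposition~\ref{prop:DH}, equality over $\DHv$ is decided by comparing the shapes and asking whether $t_i=_\Hv\pi_{B_i}(t_i)$ for the terms $t_i=(\alpha_1\cdots\alpha_i)^{\omega-1}\beta_1\cdots\beta_i$.

For $\DOH$ and $\DSH$, we use recursion on the size of $C=\al\alpha\beta$. The case $C=\emptyset$ is trivial. Otherwise, apply Lemma~\ref{lem:atoms} to both terms. The remainders and the terms $u$ in the pairs $(u,a)$ each avoid a letter of $C$. So we can recursively compare the remainders, rejecting if their alphabets differ, and identify $(u,a)$ with $(u',a)$ whenever $u=_\V u'$. This gives terms $y,y'$ over a common alphabet. For every $\chi$ into $\V$, the pseudowords $\partial^\chi_\sigma(\alpha)$ and $\partial^\chi_\sigma(\beta)$ are the images of $y$ and $y'$ under a letter-to-letter map, and this map is injective for some $\chi$. Thus the conditions of Theorem~\ref{thm:criterion} for all $\chi$ amount to $y\approx_\Hv y'$, or to $y\approx_{\pv I}y'$ and $\alpha=_\Hv\beta$. Lemma~\ref{lem:windows} decides this.
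\end{proof}

Free groups are residually finite, so the word problem of $\pv G$ is that of free groups.

\begin{corollary}
The word problems of $\pv{DO}$ and $\pv{DS}$ are decidable, and that of $\pv{DG}$ is decidable in polynomial time.
\end{corollary}

\section{Reducibility}

A \emph{system} $E$ is a finite set of equations between words over a finite set $X$ of variables. A map $\delta\colon X\to\prof\Sigma$ is a \emph{$\V$-solution} if $\delta(u)=_\V\delta(v)$ for each equation $u=v$ in $E$. The variety $\V$ is \emph{reducible for $E$} if, for every $\V$-solution $\delta$ and every homomorphism $\varphi$ from $\Sigma^*$ to a finite monoid $M$, there is a $\V$-solution $\delta'$ in terms with $\varphi\delta'=\varphi\delta$. The \emph{graph system} of a finite directed multigraph has its vertices and edges as variables and an equation $vx=w$ for each edge $x$ from $v$ to $w$. A variety is \emph{reducible} if it is reducible for all graph systems, and \emph{completely reducible} if it is so for all systems. It is (\emph{completely}) \emph{tame} if, in addition, it is recursively enumerable and has a decidable word problem.

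We use three known results. The variety $\pv G$ is reducible (Ash \cite{Ash}, see \cite[Theorem~4.9]{AS}). The variety $\pv{Ab}$ is completely reducible \cite{AD}. If a non-trivial $\Hv$ is reducible, then so is $\Hv*\pv D$ \cite[Theorem~3.7]{CNT2}.

Enlarging $M$, we always assume that $\varphi$ records alphabets and that each letter is alone in its fibre. Then $\delta'$ retains alphabets, letters and the empty word. To \emph{split} a variable is to replace it everywhere by a product of new variables, following a factorization of its value. It suffices to find $\delta'$ after splitting.

\begin{remark*}
Two variations of the definitions occur in the literature, and neither matters here. First, \cite{CNT2} requires non-empty values on edges. An empty edge from $v$ to $w$ can be traded for two edges from $v$ and $w$ to a new vertex, with the same letter as their value. This works because letters cancel on the right for $=_\Hv$ and $\approx_\Hv$.

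Second, one may allow equations between terms. In our three families of varieties, $y=x^{\omega-1}$ is equivalent to $xy=yx$ and $xy^2=y$, provided that $x$ and $y$ have the same alphabet. Indeed, $xy$ is then an idempotent equal to $x^\omega y^\omega=y^\omega x^\omega$. It lies in the minimal ideal of Fact~\ref{fct:ideal}, as does $x^\omega$. Hence $xy=x^\omega$, and $y=yx^\omega=x^{\omega-1}$.
\end{remark*}

\subsection{Reducibility Passes to $\DHv$ and $\DOH$}

We treat graph systems and arbitrary systems together. Let $\delta$ be an $\Hv$-solution of $E$. A \emph{potential} is a map $\pot\colon X\to F(\Sigma)$ with two properties. If $y$ directly follows $x$ in a side of an equation, then $\pot(y)=\pot(x)\delta(x)$. If both sides of an equation are non-empty, then their first variables have the same potential. A solution of a graph system has a potential: take $\pot(v)=1$ for vertices and $\pot(x)=\delta(v)$ for edges $x$ leaving $v$. Potentials extend naturally when variables are split.

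We call $(E,\delta)$ \emph{tractable} if $\Hv$ is completely reducible, or if $\Hv$ is reducible and there is a potential. In the first case, all references to potentials below are to be ignored.

\begin{fact}\label{fct:tractable}
If $(E,\delta)$ is tractable, then $E$ has an $\Hv$-solution $\delta'$ in terms with $\varphi\delta'=\varphi\delta$.
\end{fact}
\begin{proof}
In the second case, view each variable $x$ as an edge from $\pot(x)$ to $\pot(x)\delta(x)$. Label the vertices by pseudowords representing them. This solves a graph system over $\Hv$, so we can pass to terms. The two sides of an equation of $E$ are paths with the same ends, so their new values are $\Hv$-equal.
\end{proof}

\begin{proposition}\label{prop:redDH}
If $\delta$ is a $\DHv$-solution of $E$ and $(E,\delta)$ is tractable, then $E$ has a $\DHv$-solution $\delta'$ in terms with $\varphi\delta'=\varphi\delta$.
\end{proposition}
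\begin{proof}
Split the variables until each value is a letter or saturated. Group the two sides of each equation into words $U_1\cdots U_n$ and $V_1\cdots V_n$ whose values are reduced factorizations. For each $i$, add the equation $U_1\cdots U_iz_i=V_1\cdots V_i$, where $z_i$ is a new variable with the value $\gamma_i$ from Proposition~\ref{prop:DH}. Its potential is the one at which $U_i$ ends.

Each saturated value $\delta(x)$ of an old variable is a product of $|M|$ factors with its full alphabet. By the pigeonhole principle, we can split $x$ into $pyq$ with $\al\delta(y)=\al\delta(x)$ and $\varphi\delta(py)=\varphi\delta(p)$. The new system is tractable; let $\delta''$ be given by Fact~\ref{fct:tractable}. Put
\[
\delta'(x)=\delta''(p)\,\delta''(y)^{\omega+1}\,\delta''(q),
\]
and let $\delta'$ agree with $\delta''$ on the other variables. This value is saturated, has the same image under $\varphi$ as $\delta(x)$, and is $\Hv$-equal to $\delta''(pyq)$. So the same groupings are reduced factorizations of the same shapes, and Proposition~\ref{prop:DH} applies with $\gamma_i=\delta''(z_i)$.
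\end{proof}

For $\DOH$, we need to make infinite sequences ultimately periodic.

\begin{lemma}\label{lem:periodic}
Let $(p_x)_x$ be a finite family of right-infinite words over any set, satisfying finitely many equations $cp_x=c'p_y$ with finite words $c,c'$. Let $\mu_x\colon\mathbb N\to M$ be maps and $\ell\geq1$. There are $i_x$ and $j_x\ge i_x+\ell$ with $\mu_x(i_x)=\mu_x(j_x)$ such that the words
\[
p_x'=p_x(1)\cdots p_x(i_x)\,\bigl(p_x(i_x+1)\cdots p_x(j_x)\bigr)^\infty
\]
satisfy the same equations.
\end{lemma}
\begin{proof}
View the equations as edges between the indices and treat one connected component at a time. Suppose there are integers $o_x$ with $|c|+o_x=|c'|+o_y$ for each equation. Choose large $i$ and $j\ge i+\ell$ with $\mu_x(o_x+i)=\mu_x(o_x+j)$ for all $x$, and put $i_x=o_x+i$ and $j_x=o_x+j$. Then the same segment is repeated on both sides of each equation.

If there are no such integers, some cycle has a non-zero total shift. Then all $p_x$ in the component are ultimately periodic, with a common period $d$. Choose $i$ and $j$ as before with all $o_x=0$ and with $j\equiv i \bmod d$. Then $p_x'=p_x$.
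\end{proof}

\begin{proposition}\label{prop:redDO}
Let $\V=\DOH$, let $(E,\delta)$ be tractable and let $\delta$ be a $\V$-solution of $E'\subseteq E$. Then there is $\delta'$ in terms with $\varphi\delta'=\varphi\delta$ that solves $E$ over $\Hv$ and $E'$ over $\V$.
\end{proposition}
\begin{proof}
The \emph{alphabet} of an equation in $E'$ is the common alphabet of the values of its sides. We use induction on the number of non-empty sets contained in the alphabet of some equation of $E'$. If there is none, Fact~\ref{fct:tractable} suffices. Otherwise, let $C$ be a maximal such set and let $E_C\subseteq E'$ consist of the equations with alphabet $C$. We read their sides from a fixed state for $C$.

\emph{Exposing the cuts.} Split every variable occurring in $E_C$ at the first occurrence of each letter in its value, so that these occurrences become variables. If the value has alphabet $C$, consider the part after the last of these occurrences. By Fact~\ref{fct:cuts}(b) and (c), it starts after a cut and in a state independent of the context. Split off its remainder. If it has finitely many atoms $ua$, split it into all the $u$ and $a$. Otherwise, we call the variable holding these atoms \emph{long}.

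By Fact~\ref{fct:cuts}(c), every cut in a side of $E_C$ now lies in a long variable or is a variable whose value is a letter. So the remainder is the value of a word over $X$, and so is the part $u$ of each atom $ua$ outside the long variables. A long variable consists of complete atoms, which are the same in all its occurrences. It has alphabet $C$ and, by maximality, does not occur in $E'\setminus E_C$.

\emph{Comparing atoms.} The \emph{label} of an atom $ua$ consists of $a$, the $\V$-class of $u$ and the potential at which the atom starts. Consider an equation of $E_C$. By Theorem~\ref{thm:criterion}, the remainders are $\V$-equal, and one of two cases occurs. Either both sides have the same finite sequence of labels. Or both contain long variables, and the labels of their first $k$ atoms agree for every $k$, as do those of their last $k$ atoms. Here the potentials agree because the two sides start and end at the same potential and $\V$-equal pseudowords are $\Hv$-equal.

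In the second case, we get an equation $cp_x=c'p_y$. Here $x$ and $y$ are the first long variables of the two sides, $p_x$ and $p_y$ are the sequences of labels of their initial atoms, and $c,c'$ list the labels before them. Apply Lemma~\ref{lem:periodic} to all these equations, with $\ell=|C|$ and with $\mu_x(i)$ the image under $\varphi$ of the first $i$ atoms of $x$. Do the same, symmetrically, at the right ends. Accordingly, split each long variable as
\[
x=P_x\,Q_x\,z_x\,Q_x'\,P_x' ,
\]
where $z_x$ is a new variable, $P_x$ holds the first $i_x$ atoms, $Q_x$ the next $j_x-i_x$, and $P_x',Q_x'$ are their counterparts at the right end. The atoms $ua$ in these four words are split into $u$ and $a$. We have $\varphi\delta(P_xQ_x)=\varphi\delta(P_x)$ and $\varphi\delta(Q_x'P_x')=\varphi\delta(P_x')$. The values of $Q_x$ and $Q'_x$ have alphabet $C$.

\emph{The smaller system.} The sides of $E_C$ have finitely many atoms outside the $z_x$, each spelled by a word $Ua$ over the variables. Remove $E_C$ from $E'$, but keep it in $E$. Add to both $E'$ and $E$ the equations $U=U'$ for all such atoms $Ua$ and $U'a$ with the same label, and the equation between the two remainders of each equation in $E_C$. The new equations hold over $\V$ and respect the potential. Their alphabets are proper subsets of $C$. So induction gives a solution $\delta''$ in terms.

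Give each long variable $x$ the value of $P_xQ_x^{\omega+1}z_x(Q_x')^{\omega+1}P_x'$ under $\delta''$. Compared with $\delta''(x)$, this changes neither the image under $\varphi$ nor the value over $\Hv$. So it only remains to check $E_C$ over $\V$. Without long variables, the two sides are products of pairwise $\V$-equal factors. With long variables, Lemma~\ref{lem:periodic} shows that the two sides have $\V$-equal prefixes containing arbitrarily many copies of $Q_x$, for the first long variable $x$ of one side. The same holds for suffixes. In any quotient of $C^*$ in $\V$, the two sides are therefore $\mathcal R$- and $\mathcal L$-equivalent elements of the minimal ideal. As they are $\Hv$-equal, they coincide by Fact~\ref{fct:ideal}(b).
\end{proof}

\subsection{Reducibility Passes to $\DSH$}

Here all atoms matter, not only those near the ends. We divide a graph system into systems for the atoms and a system for the sequences of atoms.

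\begin{proposition}\label{prop:redDS}
If $\Hv$ is reducible, then so is $\V=\DSH$.
\end{proposition}
\begin{proof}
As $\pv{DS}(\pv I)=\pv{DO}(\pv I)$, Proposition~\ref{prop:redDO} lets us assume that $\Hv$ is non-trivial. Let $\delta$ be a $\V$-solution of a graph system with values in $\prof C$. We use induction on $|C|$, the case $C=\emptyset$ being trivial.

Fix a state $\sigma$. For a vertex $v$, let $\sigma_v=\sigma\cdot\delta(v)$, let $a_v$ be its last letter and let $r_v=\rem_\sigma\delta(v)$. For an edge $x$ from $v$ to $w$, Theorem~\ref{thm:criterion} gives $\sigma_v\cdot\delta(x)=\sigma_w$. Call $x$ \emph{short} if $a_v\notin\al\delta(x)$. Then $\delta(x)$ has no cut when read from $\sigma_v$, so $a_w=a_v$ and $r_v\delta(x)=_\V r_w$. For the other edges, write
\[
\delta(x)=f_x\,a_v\,m_x\,s_x ,
\]
where the displayed $a_v$ is the first cut and $s_x$ is the remainder. Then $s_x=_\V r_w$.

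\emph{A finite alphabet of atoms.} There is a homomorphism $\chi$ from $\prof C$ onto a monoid in $\V$, recording alphabets, with the following property. For each value $n$ of $\chi$, there is a $\V$-class $Z_n$ with $\varphi(\chi^{-1}(n))\subseteq\varphi(Z_n)$, and $Z_n$ contains every pseudoword $r_vf_x$ that $\chi$ maps to $n$.

Indeed, the $\V$-class of a pseudoword $z$ is the intersection of its fibres under all homomorphisms into $\V$. By compactness, one such fibre already has the same image under $\varphi$ as the class. These fibres are open, so finitely many cover $\prof C$, and we include those of the $r_vf_x$. Let $\chi$ be the product of the corresponding homomorphisms, the map $\al$, and homomorphisms separating those $r_vf_x$ that are not $\V$-equal.

For $b=(n,a)\in\Lambda_\chi$ and $m\in\varphi(\chi^{-1}(n))$, choose $z_{b,m}\in Z_n$ with $\varphi(z_{b,m})=m$. It has the same alphabet as the elements of $\chi^{-1}(n)$, so it avoids $a$. For each edge $x$ from $v$ that is not short, put $b_x=(\chi(r_vf_x),a_v)$.

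\emph{The atoms.} Form a graph with one vertex for each $r_v$, each $s_x$ and each $z_{b,m}$, and with these pseudowords as values. Its edges express the equations
\[
r_v\,\delta(x)=r_w\ \text{($x$ short)},\qquad
s_x\,\varepsilon=r_w,\qquad
r_v\,f_x=z_{b_x,\varphi(r_vf_x)},\qquad
z_{b,m}\,\varepsilon=z_{b,m'},
\]
all of which hold over $\V$. Assign the letter $a_v$ to $r_v$, the letter $a_w$ to $s_x$ and the letter $a$ to $z_{(n,a),m}$. This letter is constant on each connected component, and all values in the component avoid it. By induction, we obtain a $\V$-solution in terms $r_v'$, $s_x'$, $f_x'$, $z'_{b,m}$ and $\delta'(x)$ for short $x$, with the same images under $\varphi$. Define $t\colon\prof{\Lambda_\chi}\to\prof C$ by $t(b)=z'_{b,m}a$ for $b=(n,a)$ and some $m$. Over $\V$, the choice of $m$ is irrelevant, and $r_v'f_x'a_v=_\V t(b_x)$.

\emph{The sequences.} Put $y_v=\partial^\chi_\sigma\delta(v)$, and let $y_x$ be the image of $m_x$ under $\partial^\chi$, read from $\sigma_v\cdot f_xa_v$. By Theorem~\ref{thm:criterion} and \eqref{eq:concat}, we have $y_v\approx_\Hv y_w$ for short edges and $y_vb_xy_x\approx_\Hv y_w$ for the others. All these pseudowords are dense for $t$. After subdividing edges, this is a solution of a graph system over $\Hv*\pv D$.

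Let $\nu$ be the homomorphism from $\Lambda_\chi^*$ to the monoid of subsets of $M$ with $\nu(n,a)=\varphi(\chi^{-1}(n))\,\varphi(a)$. Since $\Hv*\pv D$ is reducible, we can replace $y_v$ and $y_x$ by terms $y'_v$ and $y'_x$ that satisfy the same relations, with the same letters $b_x$. We can also keep their images under $\nu$ and in the syntactic monoid of the dense words. Lemma~\ref{lem:dense} then gives
\begin{equation}\label{eq:upper}
t(y_v')=_\V t(y_w')\ \text{ for short $x$}\qquad\text{and}\qquad t(y_v'b_xy_x')=_\V t(y_w')\ \text{ otherwise.}
\end{equation}

\emph{Restoring the constraints.} We claim that, for every term $y$ over $\Lambda_\chi$ and every $m\in\nu(y)$, there is a term $T$ over $C$ with $\varphi(T)=m$ and $T=_\V t(y)$. For a letter $b=(n,a)$, one of the $z'_{b,m_0}a$ will do, and products are immediate. Let $y=\gamma^{\omega-1}$. Take $k=j!-1\geq|M|$ with $j\ge|M|$ so large that $\nu(y)=\nu(\gamma)^k$. Write $m=m_1\cdots m_k$ with $m_l\in\nu(\gamma)$, and let $T_l$ be a term for $\gamma$ and $m_l$. There are $i\ge0$ and $d\geq1$ with $i+d\le|M|$ and $m_1\cdots m_i=m_1\cdots m_{i+d}$. As $d$ divides $k+1$, we can put
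\[
T=T_1\cdots T_i\,(T_{i+1}\cdots T_{i+d})^{\omega-(k+1)/d}\,T_{i+1}\cdots T_k .
\]
Then $\varphi(T)=m$ and $T=_\V t(\gamma)^{k+\omega-(k+1)}=t(y)$, which proves the claim.

The image under $\varphi$ of the part of $\delta(v)$ before $r_v$ lies in $\nu(y_v)=\nu(y_v')$. Likewise, $\varphi(m_x)\in\nu(y'_x)$. Let $T_v$ and $T_x$ be the terms that the claim provides for these elements. Put
\[
\delta'(v)=T_v\,r_v'\qquad\text{and, for $x$ not short,}\qquad\delta'(x)=f_x'\,a_v\,T_x\,s_x' .
\]
Then $\varphi\delta'=\varphi\delta$. For an edge $x$ that is not short, \eqref{eq:upper} yields
\[
\delta'(v)\delta'(x)=_\V t(y_v'b_xy_x')\,r_w'=_\V t(y_w')\,r_w'=_\V\delta'(w).
\]
For a short edge, we have $\delta'(v)\delta'(x)=_\V t(y_v')\,r_w'=_\V\delta'(w)$.
\end{proof}

The three propositions combine as follows.

\begin{theorem}\label{thm:red}
If $\Hv$ is reducible, then so are $\DHv$, $\DOH$ and $\DSH$. Each of $\DHv$ and $\DOH$ is completely reducible if and only if $\Hv$ is.
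\end{theorem}
\begin{proof}
By Propositions~\ref{prop:redDH}, \ref{prop:redDO} and~\ref{prop:redDS}, only the ``only if'' remains. Given an $\Hv$-solution of a system, replace each equation $u=v$ by $zuz=zvz$. Here $z$ is a new variable whose value is an idempotent with alphabet $\Sigma$. The resulting equations are $\DOH$-moves, so they hold in $\DOH$ and $\DHv$. A solution in terms over either variety is an $\Hv$-solution, and $z$ cancels.
\end{proof}

The variety $\pv G$ is not completely reducible \cite{CK}, so neither are $\pv{DG}$ and $\pv{DO}$. All varieties in the next statement have decidable membership, and it follows from Theorems~\ref{thm:wp} and~\ref{thm:red} with $\Hv\in\{\pv G,\pv{Ab},\pv I\}$.

\begin{corollary}\label{cor:tame}
The varieties $\pv{DG}$, $\pv{DO}$, $\pv{DS}$ and $\pv{DS}(\pv{Ab})$ are tame. The varieties $\pv{DA}$, $\pv{DAb}$ and $\pv{DO}(\pv{Ab})$ are completely tame. In particular, each of them has computable pointlike sets and a decidable separation problem.
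\end{corollary}

\paragraph*{Semigroups.}
Adjoining a neutral element to a semigroup only adds a trivial regular $\mathcal D$-class. Hence the semigroup versions of $\DHv$, $\DOH$ and $\DSH$ satisfy the same equations between non-empty pseudowords as the monoid versions. Since our solutions in terms retain alphabets, the results above hold for them as well.

\end{document}
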